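\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[CO-transitive rearrangement groups are not IG]{A Short Proof that CO-Transitive Groups of Rearrangements are not Invariably Generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group fails to be invariably generated exactly when some proper subgroup meets all of its conjugacy classes.
Perego and Tarocchi proved that this happens for every CO-transitive subgroup of a rearrangement group.
Most of their proof is a construction of wandering sets by means of revealing pairs.
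We replace that construction with one short pigeonhole argument, which treats elements of finite and infinite order together.
\end{abstract}

\maketitle

\section{Introduction}

A subset $S$ of a group $G$ \textbf{invariably generates} $G$ if the conjugates $s^{h_s}=h_s^{-1}sh_s$, for $s\in S$, generate $G$ however the elements $h_s\in G$ are chosen.
A group with such a subset is \textbf{invariably generated} (\textbf{IG}).
The property was studied by Wiegold \cite{Wie} and owes its name to Dixon \cite{Dix}.

Among Thompson's groups, $F$ is IG while $T$ and $V$ are not, by work of Gelander, Golan and Juschenko \cite{GGJ}.
All three are rearrangement groups in the sense of Belk and Forrest \cite{BF}, and Perego and Tarocchi \cite{PT} extended the negative result to that class as follows.
Call a group of homeomorphisms of a space $X$ \textbf{CO-transitive} if, whenever $K\subsetneq X$ is compact and $U\subseteq X$ is open and non-empty, it contains an element $h$ with $h(K)\subseteq U$.

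\begin{maintheorem}[\cite{PT}]\label{THM main}
Let $G_\mathcal{X}$ be a rearrangement group with limit space $X$.
If $G\leq G_\mathcal{X}$ is CO-transitive on $X$, then $G$ is not invariably generated.
\end{maintheorem}

The purpose of this note is to give a simpler proof of this theorem.
We also recover its extension to normal subgroups.

\begin{corollary}[\cite{PT}]\label{COR normal}
For $G$ as above, no non-trivial normal subgroup of $G$ is invariably generated.
In particular, $[G,G]$ is not.
\end{corollary}

We keep the two-step plan of \cite{GGJ}, which is also that of \cite{PT}: first find a weakly wandering open set for each element, then play ping-pong with suitable conjugates.
The second step is short, and our version of it in Section~\ref{SEC proof} is the argument given for $V$ in \cite{GGJ}.
Neelam, Perego and Tarocchi have recently turned that step into a criterion for groups of homeomorphisms, with the existence of weakly wandering open sets as a hypothesis \cite[Theorem 2.8]{NPT}.\footnote{We have seen only excerpts of \cite{NPT}, and our comparison with it is limited to this criterion.}

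The difficulty lies in the first step.
Both \cite{GGJ} and \cite{PT} split it into two cases, handling elements of finite order through irrational points and elements of infinite order through Brin's revealing pairs.
In the second case, \cite{GGJ} quotes \cite[Lemma 10.5]{Brin}.
Section 4 of \cite{PT} rebuilds Brin's theory for rearrangements, choosing a graph pair diagram that minimizes three successive quantities and analyzing it in four lemmas.

Our contribution is the proof of Lemma~\ref{LEM cone}, which replaces both cases and never modifies a diagram.
Because the powers of a rearrangement commute, the cones of the symbol space lie in infinitely many orbits under those powers.
One such orbit therefore avoids the finitely many cones on which the rearrangement or its inverse is not a single change of prefix, and a cone in that orbit is weakly wandering.
The idea of following finite addresses under iteration, with only finitely many exceptional orbits, goes back to Higman's work on the conjugacy problem (\cite[Section 9]{Hig}, corrected in \cite{BDR}).
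Our use of commutativity is the usual ping-pong for free semigroups, read in the contrapositive.

The only results that we quote are two foundational facts from \cite{BF}, stated in Section~\ref{SEC definitions}: limit spaces are compact metrizable quotients of symbol spaces, and rearrangements have graph pair diagrams.

\section{Rearrangement Groups}\label{SEC definitions}

We recall the definitions of \cite{BF}, allowing any finite number of colors.
Graphs are finite, directed and non-empty, and may have loops and multiple edges.
Maps act on the left.

\subsection{Replacement systems and limit spaces}

A \textbf{replacement system} $\mathcal{X}$ is given by an edge-colored base graph $E_0$ and, for each color $c$, an edge-colored replacement graph $R_c$ with distinct initial and terminal vertices.
To \textbf{expand} an edge $e$ of color $c$ is to replace it by a copy of $R_c$, whose initial and terminal vertices are attached to those of $e$.
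The new edges are the \textbf{children} of $e$, and are written $ea$ with $a$ an edge of $R_c$.
An \textbf{expansion} is a graph reached from $E_0$ by finitely many such moves.
Its edges are thus finite words.
We write $E_{n+1}$ for the result of expanding every edge of $E_n$.

As in \cite{BF} and \cite{PT}, the system is always assumed to be \textbf{expanding}: the graphs $E_0$ and $R_c$ have no isolated vertices, each $R_c$ has at least three vertices and two edges, and no edge of $R_c$ joins its initial and terminal vertices.

The \textbf{symbol space} $\Omega$ is the set of infinite words $\varepsilon_0\varepsilon_1\cdots$ such that $\varepsilon_0\cdots\varepsilon_n$ is an edge of $E_n$ for all $n$.
It is compact in the product topology.
Two such words are \textbf{glued} if, for every $n$, the corresponding edges of $E_n$ share a vertex.
Gluing is an equivalence relation, and the quotient $X$, called the \textbf{limit space}, is compact and metrizable \cite[Subsection 1.2 and Theorem 1.25]{BF}.
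We denote the quotient map by $\pi\colon\Omega\to X$ and call the elements of $\pi^{-1}(x)$ the \textbf{addresses} of $x$.

\subsection{Cones and cells}

The \textbf{cone} $\Omega(e)$ of an edge $e$ consists of the words in $\Omega$ with prefix $e$, and its image $C(e)=\pi(\Omega(e))$ is the \textbf{cell} of $e$.
Cones are non-empty and clopen, and they form a basis of $\Omega$.
Hence each non-empty open subset of $X$ contains a cell.
Since every edge has at least two children, distinct edges have distinct cones, and the following properties are immediate.
\begin{itemize}
\item[(C1)] Every cone contains two disjoint cones.
\item[(C2)] Two cones that meet are nested, and every cone is contained in only finitely many cones.
\end{itemize}

To pass from $\Omega$ to $X$ we use the set
\[
O(e)=X\setminus\pi\bigl(\Omega\setminus\Omega(e)\bigr)\subseteq C(e)
\]
of points \emph{all} of whose addresses begin with $e$.
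Disjoint cones give disjoint sets $O(e)$.

\begin{lemma}\label{LEM open}
The set $O(e)$ is open and non-empty.
\end{lemma}

\begin{proof}
Its complement is compact, hence closed.
Let $e$ be an edge of $E_n$ and let $v$ be a vertex created by expanding $e$.
As there are no isolated vertices, $v$ is an endpoint of a child $ea$ of $e$ and of a child $eab$ of $ea$.
Initial and terminal vertices are not adjacent, so each endpoint of $eab$ is either $v$ or a vertex created by expanding $ea$.
Every edge of $E_{n+2}$ incident to such a vertex has prefix $e$, and therefore $C(eab)\subseteq O(e)$.
\end{proof}

\subsection{Rearrangements of limit spaces}

A bijection $f$ of $\Omega$ is \textbf{canonical} on the cone $\Omega(e)$ if there is an edge $e'$ of the same color as $e$ such that $f(e\omega)=e'\omega$ for all $e\omega\in\Omega(e)$.
In that case $f(\Omega(e))=\Omega(e')$.
Canonical maps between cones are closed under composition, inversion and restriction to subcones, and the only canonical map of a cone onto itself is the identity.

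We call $f$ a \textbf{prefix exchange} if it is canonical on each member of a finite partition of $\Omega$ into cones.
Then $f^{-1}$ is a prefix exchange as well, and both are canonical on $\Omega(e)$ for all sufficiently long $e$, hence on all but finitely many cones.

The \textbf{rearrangements} of $X$ are the homeomorphisms $g$ that have a \textbf{graph pair diagram} \cite[Subsection 1.4]{BF}, that is, a color-preserving isomorphism $\sigma\colon D\to R$ between expansions such that $g(\pi(e\omega))=\pi(\sigma(e)\omega)$ for every edge $e$ of $D$ and every $e\omega\in\Omega(e)$.
They form the \textbf{rearrangement group} $G_\mathcal{X}$, which is countable because there are countably many diagrams.
The cones of the edges of an expansion partition $\Omega$.
So the formula $f(e\omega)=\sigma(e)\omega$ defines a prefix exchange $f$ with $\pi f=g\pi$, which we call a \textbf{lift} of $g$.

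\section{Weak Cell-Transitivity}\label{SEC transitivity}

This section is not needed for the Main Theorem.
It serves to recover the other forms of that theorem given in \cite{PT}.

A subgroup $G\leq G_\mathcal{X}$ is \textbf{weakly cell-transitive} if it can move any finite union of cells other than $X$ into any cell.
As observed in \cite{PT}, this is another way to state our hypothesis.

\begin{proposition}
A subgroup $G\leq G_\mathcal{X}$ is weakly cell-transitive if and only if it is CO-transitive.
\end{proposition}

\begin{proof}
Finite unions of cells are compact and $C(e)\supseteq O(e)$, so CO-transitivity implies weak cell-transitivity by Lemma~\ref{LEM open}.
Conversely, given a compact $K\subsetneq X$, choose a cell $C(e)$ disjoint from $K$.
Then $K$ lies in $X\setminus O(e)$, which is a finite union of cells other than $X$.
So $G$ can move $K$ into any cell, and hence into any non-empty open set.
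\end{proof}

The next lemma is a standard kind of observation about extremely proximal actions; compare \cite[Lemma 4.2]{LB}.

\begin{lemma}\label{LEM normal}
If $G\leq G_\mathcal{X}$ is CO-transitive and $1\neq N\trianglelefteq G$, then $N$ is CO-transitive.
\end{lemma}

\begin{proof}
Take $1\neq t\in N$ and a non-empty open set $Y$ with $t(Y)\cap Y=\emptyset$.
Given a non-empty open set $A$, choose $h\in G$ with $h(X\setminus A)\subseteq Y$.
Then $t_A=h^{-1}th\in N$ maps $X\setminus A$ into $A$.

Now let $K\subsetneq X$ be compact and let $U$ be open and non-empty.
By (C1) and Lemma~\ref{LEM open}, every cell has at least two points, and hence so does $U$.
Since $X$ is Hausdorff, there are disjoint non-empty open sets $A\subseteq X\setminus K$ and $B\subseteq U$.
Then $t_Bt_A(K)\subseteq t_B(A)\subseteq B\subseteq U$.
\end{proof}

\section{Wandering Sets}\label{SEC wandering}

\begin{definition}[\cite{GGJ}]
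Let $f$ be a bijection of a set.
A subset $A$ is \textbf{weakly $f$-wandering} if every power $f^n$, $n\in\mathbb{Z}$, with $f^n(A)\cap A\neq\emptyset$ is the identity on $A$.
\end{definition}

The goal of this section is the following statement.

\begin{proposition}\label{PROP wandering}
For every $g\in G_\mathcal{X}$ there is a non-empty open subset of $X$ that is weakly $g$-wandering.
\end{proposition}

We first prove its counterpart in the symbol space.

\begin{lemma}\label{LEM cone}
Every prefix exchange $f$ has a weakly $f$-wandering cone.
\end{lemma}

\begin{proof}
Let $\langle f\rangle$ act on the subsets of $\Omega$, and call the sets $f^n(A)$, $n\in\mathbb{Z}$, the \emph{translates} of $A$.
If two translates $f^i(A)$ and $f^j(A)$ of a cone $A$ both lie in $A$, then they meet, because
\[
f^{i+j}(A)\subseteq f^i(A)\cap f^j(A).
\]
So, by (C1), every cone $A$ has a subcone that contains no translate of $A$.
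Iterating, we get cones $A_0\supseteq A_1\supseteq\cdots$ such that $A_{k+1}$ contains no translate of $A_k$.
These cones lie in pairwise distinct $\langle f\rangle$-orbits.

Call a cone \emph{bad} if $f$ or $f^{-1}$ is not canonical on it.
There are finitely many bad cones, so some $A=A_k$ has no bad cone among its translates.
Then every power of $f$ is canonical on $A$, by induction from $n=0$: if $f^n$ is canonical on $A$, then $f^n(A)$ is a cone and is not bad, so $f^{n+1}$ and $f^{n-1}$ are canonical on $A$.
In particular, all translates of $A$ are cones.

Suppose that $f^n(A)$ meets $A$.
By (C2) these cones are nested, and after replacing $n$ by $-n$ if necessary we have
\[
A\subseteq f^n(A)\subseteq f^{2n}(A)\subseteq\cdots.
\]
If the first inclusion were strict then all of them would be, contradicting (C2).
So $f^n$ maps $A$ canonically onto itself, and is therefore the identity on $A$.
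\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP wandering}]
Let $f$ be a lift of $g$, so that $\pi f^n=g^n\pi$ for all $n\in\mathbb{Z}$, and let $\Omega(e)$ be a weakly $f$-wandering cone.
The set $O(e)$ is open and non-empty by Lemma~\ref{LEM open}.
Suppose that it contains both $x$ and $g^n(x)$, and let $\omega$ be an address of $x$.
Then $f^n(\omega)$ is an address of $g^n(x)$, so $\omega$ and $f^n(\omega)$ both lie in $\Omega(e)$.
Hence $f^n$ is the identity on $\Omega(e)$, and $g^n$ is the identity on $C(e)\supseteq O(e)$.
\end{proof}

\section{Proof of the Theorem}\label{SEC proof}

We conclude with the ping-pong argument of \cite{GGJ}.

\begin{proof}[Proof of Main Theorem~\ref{THM main}]
Repeated use of (C1) gives infinitely many pairwise disjoint cones.
Since $G$ is countable, Lemma~\ref{LEM open} then provides pairwise disjoint non-empty open subsets $P$, $Q$ and $I_g$ $(g\in G)$ of $X$.

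For each $g\in G$, Proposition~\ref{PROP wandering} and CO-transitivity give an $h_g\in G$ that maps the compact set $X\setminus I_g$ into a weakly $g$-wandering set.
Put $\gamma_g=h_g^{-1}gh_g$.
Then $X\setminus I_g$ is weakly $\gamma_g$-wandering, so for all $x\in X$ and $n\in\mathbb{Z}$,
\begin{equation}\label{EQ ping-pong}
x\notin I_g\ \text{ and }\ \gamma_g^n(x)\neq x\quad\Longrightarrow\quad\gamma_g^n(x)\in I_g.
\end{equation}

Let $H=\langle\gamma_g\mid g\in G\rangle$ and fix $p\in P$.
Given a point $q\neq p$ in the $H$-orbit of $p$, choose a shortest sequence
\[
p=x_0,\ x_1,\ \dots,\ x_m=q
\]
in which each $x_i$ is the image of $x_{i-1}$ under a power of some $\gamma_{g_i}$.
Minimality forces $x_i\neq x_{i-1}$ and $g_{i+1}\neq g_i$.
As $p\notin I_{g_1}$, implication \eqref{EQ ping-pong} gives $x_1\in I_{g_1}$.
If $i<m$ and $x_i\in I_{g_i}$, then $x_i\notin I_{g_{i+1}}$, so \eqref{EQ ping-pong} gives $x_{i+1}\in I_{g_{i+1}}$.
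By induction, $q\in I_{g_m}$.

Thus the $H$-orbit of $p$ misses $Q$.
Its $G$-orbit meets $Q$, by CO-transitivity applied to $\{p\}$, so $H\neq G$.
For any $S\subseteq G$ the conjugates $s^{h_s}$, $s\in S$, all lie in $H$, so $S$ does not invariably generate $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR normal}]
By Lemma~\ref{LEM normal}, the Main Theorem applies to every non-trivial normal subgroup of $G$.
Abelian groups are IG and $G$ is not, so $[G,G]$ is one of these subgroups.
\end{proof}

\end{document}
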